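\documentclass[aps,pre,reprint,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Asymptotic Aging Scaling and Filling Dependence in the Coulomb and Bose Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We use rigorous analytical methods to determine the long-time behavior of the two-time density autocorrelation function $C(t,s)$ in the random-site Coulomb and Bose glass after a quench.
Simulations have described this function by power laws whose exponents vary with the temperature $T$ and the filling fraction $K$.
We prove that for the infinite Coulomb glass in $d=2,3$ dimensions, at any $T>0$ and any $K\neq1/2$, it does not decay to zero, so that its aging exponents vanish exactly.
The same holds for the Bose glass in an explicit range that contains the simulated fillings $K\neq1/2$.
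For finite systems we also obtain the approach of the disorder average to its plateau.
In the Coulomb glass with $1/3<K<2/3$ it is given by $A(T\ln t)^{-2d}+B(T\ln s)^{-2d}$.
Outside this interval the exponent jumps from $2d$ to $3d$.
In the Bose glass, energy barriers are bounded uniformly in the site positions, and the approach is exponential.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

In a strongly disordered semiconductor, charge carriers are bound to randomly placed impurities and move only by phonon-assisted hops.
The Coulomb glass model keeps the random site positions and the unscreened repulsion, and treats the occupation numbers classically \cite{Efros75}.
With a repulsion that is logarithmic below the London penetration depth, the same model describes flux lines pinned to columnar defects in the Bose glass phase of type-II superconductors \cite{Nelson93,Tauber95}.

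Both systems relax slowly and age after a quench.
Aging of the density autocorrelation function was observed in the simulations of Refs.~\cite{Grempel04,Kolton05}.
Shimer, T\"auber, and Pleimling \cite{Shimer10,Shimer14} fitted their data to
\begin{equation}
\label{gags}
 C(t,s)=s^{-b}f_C(t/s^\mu)\,,\quad f_C(x)\sim x^{-\lambda_C/z}
\end{equation}
for large $x$, with $b,\lambda_C/z\geq0$ and $\mu\leq1$.
They obtained non-universal exponents that indicate slower kinetics at lower temperature and away from half filling, and they asked whether a cross-over to logarithmic behavior eventually occurs.
Later simulations added random site energies and density quenches \cite{Assi16}.
Analytical work has mostly used linearized mean-field kinetics, which yields logarithmic relaxation \cite{Amir09} or power laws with varying exponents \cite{Bhandari26}.
We are not aware of a published determination of the exponents in Eq.~(\ref{gags}) for the full many-particle dynamics.

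In this work we analyze that dynamics without approximation.
We show that away from half filling $b=\lambda_C/z=0$ in the thermodynamic limit, for the Coulomb glass and, under a weak condition on the parameters, for the Bose glass.
In equilibrium a non-zero Edwards--Anderson parameter \cite{Edwards75} is to be expected once particle-hole symmetry is broken.
The difficulty is to establish a plateau in an infinite system with unscreened forces that may never equilibrate.
We then determine how the plateau is approached at fixed system size.
The resulting exponents are independent of temperature, and depend on the filling only through jumps at $K=1/3$ and $2/3$.

Several of our ingredients have precedents.
Rare clusters are known to control long-time tails in random magnets \cite{Randeria85}, especially for unbounded couplings \cite{Spohn02,Gheissari24}.
Metastable multi-site clusters were proposed as a source of $1/f$ noise in hopping conduction \cite{Burin06}, and scaling in $\ln t/\ln s$ is familiar from droplet theory \cite{Fisher88}.
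Our screening estimate combines the entropy production method \cite{Guo88} and Onsager's smearing of charges \cite{Onsager39} with the non-degeneracy argument of the obstacle problem \cite{Caffarelli98}.
A different maximum principle for equilibrium Coulomb gases was developed in Ref.~\cite{Thoma25}.

Section~\ref{model} defines the models and derives the required estimates on dissipation, small clusters, and screening.
Section~\ref{aging} states and proves the results on aging.
We close with a summary and the questions that remain open.

\section{Model Description and Basic Estimates}
\label{model}

We first specify the models and their kinetics, and then collect the properties on which the aging analysis rests.

\subsection{The Coulomb and Bose Glass Models}

We place $N=L^d$ sites ${\bf R}_i$ independently and uniformly in a cube of side $L$.
They carry $M=KN\geq5$ particles, with occupation numbers $n_i=0,1$ and charges $q_i=n_i-K$.
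As in Ref.~\cite{Shimer14}, the Hamiltonian is
\begin{equation}
\label{ham}
 H=\sum_{i<j}q_iq_jV(r_{ij})\,,
\end{equation}
with $V=1/r$ for the Coulomb glass ($d=2,3$) and $V=K_0(r/\lambda)$ for the Bose glass ($d=2$).
By particle-hole symmetry we take $0<K\leq1/2$.
At fixed $N$, the distances $r_{ij}$ may be Euclidean or the periodic minimum-image distances used in the simulations.
For $N\to\infty$ we use Euclidean distances, i.e., open boundaries.

A particle hops from $j$ to an empty site $i$ with rate
\begin{equation}
\label{rate}
 \Gamma_{j\to i}=e^{-2r_{ij}/\xi}\min[1,e^{-\Delta E/T}]\,,
\end{equation}
where $\Delta E=\epsilon_i-\epsilon_j-V(r_{ij})$ and $\epsilon_i=\sum_{k\neq i}q_kV(r_{ik})$.
Time is continuous, and $T,\xi>0$ are arbitrary.
Initially all configurations with $M$ particles are equally likely.
Brackets $\langle\cdot\rangle$ denote averages in one sample, and $\E$ includes the average over site positions.
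Positive constants $c,c'$ may change from line to line.
They depend on the model parameters, but on $N$ only where $N$ is held fixed.

\subsection{Dissipation and Equilibration Bounds}
\label{diss}

For two configurations connected by a hop, let $f$ and $f'$ be the forward and backward probability fluxes at time $t$.
The free energy decreases at the rate $T\sigma(t)$, where $\sigma=\sum(f-f')\ln(f/f')\geq0$.
The initial state has maximal entropy and $\langle q_iq_j\rangle<0$ for $i\neq j$.
Therefore
\begin{equation}
\label{budget}
 \langle H\rangle_t\leq0\,,\qquad T\int_0^\infty\!\sigma\,dt\leq-H_{\min}\,.
\end{equation}
Equations~(\ref{ons}) and (\ref{bons}) below show that $\E|H_{\min}|=O(N)$ for both potentials.

Any sequence $N\to\infty$ thus has a subsequence along which $N^{-1}\E\int_0^k\sigma\,dt$ converges for every integer $k$.
We work along such a subsequence.
The limits are bounded and increase with $k$, so
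\begin{equation}
\label{late}
 \E\int_t^{t+1}\!\sigma\,dt'=o(N)\,.
\end{equation}
Here and below, $X=o(N)$ means $\lim_{t\to\infty}\limsup_{N\to\infty}|X|/N=0$, with all other parameters fixed.

Small dissipation has two consequences.
First, strongly downhill hops are seldom available.
Take a list $\mathcal H$ of ordered site pairs with separations at most $R$, which may depend on the sample.
Let $X$ count those along which a hop with $\Delta E\leq-u<0$ is currently possible.
Such a hop has rate $e^{-2r_{ij}/\xi}$, and its reverse is slower by at least a factor $e^{u/T}$.
Dividing the elementary inequality $f\leq ef'+(f-f')\ln(f/f')$ by the forward rate and summing gives
\begin{equation}
\label{steep}
 \langle X\rangle_t\leq e^{1-u/T}|\mathcal H|+e^{2R/\xi}\sigma(t)\,.
\end{equation}

Second, if an observable $G$ changes by at most one per hop, then
\begin{equation}
\label{slow}
 \Big|\frac{d\langle G\rangle}{dt}\Big|\leq\sum|f-f'|
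 \leq\Big[\frac\sigma2\sum(f+f')\Big]^{1/2}.
\end{equation}
The mean total hopping rate is $O(N)$.
Hence $\E G$ varies only by $o(N)$ during $[t,t+1]$.

At fixed $N$ we use the critical depth \cite{Holley88}
\begin{equation}
 E_b=\max_{n,n'}[\Phi(n,n')-H(n)-H(n')+H_{\min}]\,.
\end{equation}
Here $\Phi(n,n')$ is the highest energy on a path of hops from $n$ to $n'$, minimized over paths.
Let $\pi$ be the Gibbs distribution.
Each step of an optimal path carries an equilibrium flux of at least $c\,e^{-E_b/T}\pi(n)\pi(n')$.
The Cauchy--Schwarz inequality along these paths therefore bounds the spectral gap from below by $c\,e^{-E_b/T}$, with $c$ independent of the site positions.
After a time $\tau$, the total variation distance from equilibrium is thus at most
\begin{equation}
\label{mix}
 \pi_{\min}^{-1/2}\exp\big(-c\,\tau\,e^{-E_b/T}\big)
\end{equation}
for every initial configuration.

Two properties of $E_b$ follow from its definition.
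A perturbation of $H$ bounded by $w$ changes $E_b$ by at most $4w$.
Also, $E_b\leq\gamma$ if every configuration can reach one fixed ground state without exceeding its own energy by more than $\gamma$.

\subsection{Small Cluster Properties}
\label{clus}

Consider the internal Coulomb energy of a few close sites that exchange particles with a reservoir, one at a time.
A pair at distance $r$ has its lowest energy when singly occupied.
Emptying it costs $K/r$ and filling it costs $(1-K)/r$, while the particle moves freely between the two sites.
Pairs thus have no barriers.

For a triple, let $J_i$ be the inverse length of the side opposite to site $i$, ordered as $J_1<J_2<J_3$, and let $J=J_1+J_2+J_3$.
Let $\mathsf P_i$ be the state with a single particle at $i$, and $\mathsf H_i$ the state with a single hole at $i$.
Up to a common constant, Eq.~(\ref{ham}) gives
\begin{equation}
\label{levels}
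\begin{array}{c|cccc}
 \text{state}&\text{empty}&\mathsf P_i&\mathsf H_i&\text{full}\\ \hline
 \text{energy}&KJ&KJ_i&(1-K)J_i&(1-K)J
\end{array}
\end{equation}
For $i\neq j$, single moves connect $\mathsf P_i$ with $\mathsf P_j$, $\mathsf H_i$ with $\mathsf H_j$, and $\mathsf P_i$ with $\mathsf H_j$.
They also connect each $\mathsf P_i$ with the empty state and each $\mathsf H_i$ with the full state.
No single move connects $\mathsf P_i$ with $\mathsf H_i$.

Thus $\mathsf P_1$ is a ground state, and $\mathsf H_1$ is the only other possible local minimum.
Its cheapest exit is $\mathsf H_1\to\mathsf P_2\to\mathsf P_1$, with barrier
\begin{equation}
\label{gam}
 \gamma=KJ_2-(1-K)J_1=\frac K{|{\bf x}|}-\frac{1-K}{|{\bf x}-{\bf x}'|}\,.
\end{equation}
Here ${\bf x},{\bf x}'$ point from site $1$ to the other two sites, with $|{\bf x}'|<|{\bf x}|$.
If $\gamma>0$, leaving $\mathsf P_1$ also costs at least $\gamma$.
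The triangle inequality gives $J_1\geq J_2/2$, with equality for three equally spaced collinear sites.
Consequently the bounded open set
\begin{equation}
 \mathcal D=\{({\bf x},{\bf x}'):|{\bf x}'|<|{\bf x}|,\ \gamma>1\}
\end{equation}
is non-empty precisely when $K>1/3$.

Four sites can trap charges at any filling.
Take a rectangle with sides $w\ll1$ and $1$, with particles on two opposite corners.
A hop along a short side costs $1-(1+w^2)^{-1/2}>0$.
Any other move empties or fills a short side, and costs at least $K/w-O(1)$.
Both diagonal states are therefore strict local minima, and they remain so under small deformations.

Logarithmic interactions behave differently.
Let $V=-\ln r$, write the positions as complex numbers $z_i$, and identify a configuration with its set $S$ of occupied sites.
Then $e^{-H(S)}$ is $\prod_{i<j\in S}|z_i-z_j|$ times single-site factors.
For $i\in S$ define the Lagrange polynomial
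\[
 l_i^S(z)=\prod_{k\in S\setminus\{i\}}\frac{z-z_k}{z_i-z_k}\,.
\]
Let $S_0$ be a ground state and $i\in S\setminus S_0$.
Interpolating $l_i^S$ at the points of $S_0$ and evaluating at $z_i$ yields
\begin{equation}
 1=\sum_{j\in S_0\setminus S}l_i^S(z_j)\,l_j^{S_0}(z_i)\,.
\end{equation}
Some term has modulus at least $1/|S_0\setminus S|$.
For this $j$,
\begin{multline}
 H(S-i+j)+H(S_0-j+i)\\ \leq H(S)+H(S_0)+\ln|S_0\setminus S|\,,
\end{multline}
because the single-site factors cancel.
This is an instance of the known exchange property of determinants \cite{Dress92,Anari20}.
Since $S_0$ minimizes $H$, the hop $i\to j$ costs at most $\ln|S_0\setminus S|$, and it brings $S$ one step closer to $S_0$.
Iteration gives
\begin{equation}
\label{bose}
 E_b\leq\ln M!\quad\text{for all site positions.}
\end{equation}

As $K_0(r/\lambda)+\ln r$ is bounded within the sample, $E_b$ is also uniformly bounded for the Bose glass at fixed $N$.
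For minimum-image distances, cut the torus along two lines that stay at least $L/2N$ away from all sites.
The planar and periodic distances then differ by a factor of at most $\sqrt2N$, which is another bounded perturbation of $H$.

\subsection{Screening Properties}
\label{screen}

In an infinite Coulomb glass, distant charges could conceivably override the internal energy of a cluster.
We now show that this rarely happens at late times.
Let $\epsilon_i^<=\sum_{0<r_{ij}<1}q_j/r_{ij}$.
Call a site \emph{unstable} if it is empty with $\epsilon_i^<\leq-u$, or occupied with $\epsilon_i^<\geq u$.
\emph{For all sufficiently large $u$, the number $N_u$ of unstable sites obeys}
\begin{equation}
\label{stab}
 \int_t^{t+1}\!\E N_u\,dt'\leq cN\exp(-u^{1/9})+o(N)\,.
\end{equation}

We prove this for empty sites and arbitrary $0<K<1$.
Occupied sites then follow from $K\to1-K$.
The strategy is to find an occupied site from which an unstable empty site can be filled with a large energy gain.
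We use the three lengths
\[
 \ell=u^{1/9}\,,\qquad\rho=\ell^4\,,\qquad R=e^\ell\,.
\]

(i) \emph{Field energy.}
Regard $\mathbb R^d$ as a subspace of $\mathbb R^3$.
Spreading each charge over a unit sphere produces the potential $U({\bf y})=\sum_jq_jv({\bf y}-{\bf R}_j)$, with $v({\bf y})=1/\max(|{\bf y}|,1)$.
The mutual energy of two such spheres of unit charge lies in $[0,1/r]$, and equals $1/r$ for $r\geq2$.
Hence
\begin{equation}
\label{ons}
 0\leq\frac1{8\pi}\int_{\mathbb R^3}|\nabla U|^2
 \leq H+\frac N2+\sum_{i<j,\ r_{ij}<2}\frac1{r_{ij}}\,.
\end{equation}
The last sum has mean $O(N)$.
By Eq.~(\ref{budget}), $\E\int|\nabla U|^2\leq cN$ at all times.

(ii) \emph{Typical surroundings.}
Call a site \emph{regular} if no other site lies within a distance $\eta$ of it.
Tile $\mathbb R^d$ with cubes of side $\ell$.
Call a site \emph{typical} if every cube within $5R$ of it contains at most $(1+K/8)\ell^d$ sites and at least $(1-K/8)\ell^d$ regular sites.

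To count regular sites, subdivide the cubes into cells of side about $\sqrt\eta$.
A cell provides a regular site if it contains exactly one site, and that site is farther than $\eta$ from the cell boundary.
As $N\to\infty$ the sites become locally Poissonian, so these events are independent.
Their density tends to one as $\eta\to0$.
For a small fixed $\eta$, the Chernoff bound limits the expected number of atypical sites to $cNR^de^{-c'\ell^d}+o(N)\leq N/R+o(N)$.

We further require that $\int|\nabla U|^2\leq\delta^5R^{2d-1}$ over the three-dimensional ball of radius $2R$ around the site.
The small constant $\delta$ is fixed below.
Any point lies within $2R$ of at most $cR^d$ typical sites.
By (i), the expected number of typical sites that violate the requirement is at most $cNR^{1-d}\leq cN/R$.
From now on we consider a typical site that satisfies it, and place this site at the origin.

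(iii) \emph{A maximum of the modified potential.}
Let $\mathcal A_w$ denote averaging over a sphere of radius $w$ in $\mathbb R^3$.
The function $v-\mathcal A_wv$ lies between $0$ and $v$, and vanishes beyond the radius $w+1$.
The upper bound on the site density therefore implies
\begin{equation}
\label{mean}
 |U({\bf y})-\mathcal A_wU({\bf y})|\leq c\max(w,\rho)^{d-1}
\end{equation}
for $|{\bf y}|,w\leq R$.
The same bound holds for averages over solid balls.
By the Cauchy--Schwarz inequality, the average of $U$ over balls of radius $\delta R$ has a gradient of at most $c\,\delta R^{d-2}$.
Together with Eq.~(\ref{mean}) this gives
\begin{equation}
\label{osc}
 |U({\bf y})-U(0)|\leq c\,\delta R^{d-1}\quad(|{\bf y}|\leq R)\,,
\end{equation}
with $c$ independent of $\delta$.

Now add the potential of a weak uniform charge:
\[
 \Psi=U+\frac K4h\,,\qquad
 h({\bf y})=\int_{{\bf z}\in\mathbb R^d,\,|{\bf z}|\leq2R}\frac{d^dz}{|{\bf y}-{\bf z}|}\,.
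\]
The function $h$ has its unique maximum at the origin.
By scaling, $h(0)-h({\bf y})\geq c'R^{d-1}$ for $|{\bf y}|\geq R/2$.
For small $\delta$, Eq.~(\ref{osc}) then gives $\Psi<\Psi(0)$ on $R/2\leq|{\bf y}|\leq R$.
Thus $\Psi$ attains its maximum over $|{\bf y}|\leq R$ at a point ${\bf y}_*$ with $|{\bf y}_*|<R/2$.
For $d=2$ this point lies within unit distance of the plane, since $\Psi$ is harmonic elsewhere.

The function $\psi=\Psi({\bf y}_*)-\Psi$ is non-negative in the ball, vanishes at ${\bf y}_*$, and also satisfies Eq.~(\ref{mean}).
Its average over the ball of radius $3\rho$ around ${\bf y}_*$ is therefore $O(\rho^{d-1})$.
If $|{\bf y}-{\bf y}_*|\leq2\rho$, its average over the ball of radius $\rho$ around ${\bf y}$ is at most $27$ times larger.
Hence $\psi({\bf y})=O(\rho^{d-1})$.
Using $\Psi({\bf y}_*)\geq\Psi(0)$ and $h({\bf y})\leq h(0)$, we obtain
\begin{equation}
\label{high}
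 U({\bf y})\geq U(0)-c\rho^{d-1}\quad(|{\bf y}-{\bf y}_*|\leq2\rho)\,.
\end{equation}

(iv) \emph{An occupied regular site near the maximum.}
With $k=v-\mathcal A_\rho v\geq0$, maximality gives
\begin{equation}
\label{maxp}
 0\leq\Psi({\bf y}_*)-\mathcal A_\rho\Psi({\bf y}_*)
 =\sum_jq_jk({\bf y}_*-{\bf R}_j)+\frac K4I\,,
\end{equation}
where $I=\int(|{\bf y}_*-{\bf z}|^{-1}-\rho^{-1})_+\,d^dz\geq c\rho^{d-1}$.
The integral of $k({\bf y}_*-{\bf z})$ over $\mathbb R^d$ equals $I+O(1)$.

Suppose that all regular sites within $2\rho$ of ${\bf y}_*$ were empty.
Each cube that meets the support of $k({\bf y}_*-\cdot)$ would then have a charge of at most $[K/4-K(1-K/8)]\ell^d\leq-K\ell^d/2$.
Since $k\leq1$ and $|\nabla k({\bf y})|\leq2/|{\bf y}|^2$, replacing $k$ by its cube averages causes an error $O(\ell^d+\ell\rho^{d-2}\ln\rho)\ll I$.
The right-hand side of Eq.~(\ref{maxp}) would thus be negative for large $\ell$, a contradiction.
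So there is an occupied regular site $j$ within $2\rho$ of ${\bf y}_*$, and hence within $R$ of the origin.

(v) \emph{The downhill hop.}
Let the site $i$ at the origin be empty and unstable.
Then $\epsilon_i\leq U(0)-u+O(\ell^d)$, while regularity gives $\epsilon_j=U({\bf R}_j)+O(\ell^d)$.
By Eq.~(\ref{high}), the hop $j\to i$ has $\Delta E\leq-u+O(\ell^8)\leq-u/2$.
We apply Eqs.~(\ref{steep}) and (\ref{late}) to all site pairs within distance $R$.
The time-integrated expected number of such sites $i$ is at most $cNR^de^{-u/2T}+o(N)\leq N/R+o(N)$.
Adding the sites excluded in (ii) proves Eq.~(\ref{stab}).

\section{Non-equilibrium Relaxation and Asymptotic Aging Scaling}
\label{aging}

We now apply these estimates to the autocorrelation function.
We treat the infinite system first, and then the approach to the plateau at fixed size.

\subsection{Two-Time Density Autocorrelation Function}

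Introduce the scalar product $({\bf a},{\bf a}')=\sum_ia_ia_i'/[NK(1-K)]$.
Every charge configuration ${\bf q}=(q_i)$ has unit norm, and the function measured in Ref.~\cite{Shimer14} is
\begin{equation}
 C(t,s)=\E\,({\bf q}(t),{\bf q}(s))\,.
\end{equation}
If $\bar{\bf q}$ is the mean of ${\bf q}(t_1),\ldots,{\bf q}(t_m)$, then
\begin{equation}
\label{pos}
 \frac1{m^2}\sum_{k,l=1}^mC(t_k,t_l)=\E\|\bar{\bf q}\|^2\,.
\end{equation}
The same identity holds for continuous time averages.
Every site contributes a non-negative amount on the right, so any chosen set of sites provides a lower bound.

The mean hopping rate per site is bounded, so $C$ is Lipschitz continuous uniformly in $N$.
It therefore has pointwise limits along subsequences $N\to\infty$.
We denote any such limit by $C_\infty$.

\subsection{Aging Scaling Exponents in the Thermodynamic Limit}

For the Bose glass we assume $\Lambda=4\pi\lambda^2>1$ and
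\begin{equation}
\label{cond}
 \theta\equiv\frac{1+\ln\Lambda}{\Lambda-1}<\frac{K(1-2K)}{1-K}\,.
\end{equation}
For the value $\lambda=8$ of Ref.~\cite{Shimer14}, $\theta<0.0096$.
The condition then holds for $0.01\leq K\leq0.495$, which includes all fillings below $1/2$ studied there.

Our first result is the following.
\emph{Let $T>0$ and $K<1/2$.
For the Coulomb glass in $d=2,3$, and for the Bose glass subject to Eq.~(\ref{cond}), there is a constant $q_0>0$ such that every $C_\infty$ satisfies}
\begin{equation}
\label{plateau}
 \frac1{m^2}\sum_{k,l=1}^mC_\infty(t_k,t_l)\geq q_0
\end{equation}
\emph{for all $m$ and all times $t_1,\ldots,t_m$ beyond some $s_0$.}

The diagonal terms contribute only $1/m$.
Take $m>2/q_0$ and $t_k=x^ks$, with $x$ and $s$ arbitrarily large.
Then some pair of distinct times has $C_\infty\geq q_0/2$.
By contrast, Eq.~(\ref{gags}) tends to zero for $s\to\infty$ and $t/s\to\infty$ if either exponent is positive.
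In both its full-aging and subaging versions, it can therefore hold asymptotically only with
\begin{equation}
\label{zero}
 b=0\,,\qquad\lambda_C/z=0\,.
\end{equation}

To prove Eq.~(\ref{plateau}), call a cluster \emph{isolated} if no other site lies within unit distance of its members.
Let $G$ be the total charge on all isolated pairs with separation below a small length $r_0$.
The expected number of these pairs is $pN$, with $p\geq c\,r_0^d$.
An empty pair has charge $-2K$, and any other pair has charge at least $1-2K$.
Thus
\begin{equation}
\label{G}
 G\geq(1-2K)\,\#\{\text{pairs}\}-\#\{\text{empty pairs}\}\,.
\end{equation}
It suffices to find $r_0$ and $g>0$ such that
\begin{equation}
\label{goal}
 \int_t^{t+1}\!\E G\,dt'\geq gN-o(N)\,.
\end{equation}
Indeed, Eq.~(\ref{slow}) then gives $\E G(t)\geq gN-o(N)$ at each late time.
Since $G(\bar{\bf q})^2\leq N^2K(1-K)\|\bar{\bf q}\|^2$, Eq.~(\ref{pos}) yields Eq.~(\ref{plateau}) with $q_0=g^2/[2K(1-K)]$.

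\emph{Coulomb glass.}
Take $r_0=K/u$.
Both sites of an empty pair are then unstable.
For large $u$, the pair density $p\geq cu^{-d}$ far exceeds $\exp(-u^{1/9})$.
Equations~(\ref{stab}) and (\ref{G}) therefore give Eq.~(\ref{goal}).

\emph{Bose glass.}
Here the potential is integrable, but we must control large regions that contain almost no particles.
Write $V=V_1+V_2$ with $V_2(r)=K_0(\sqrt{4\pi}\,r)$, so that $\int V_2\,d^2r=1/2$.
Then $V_1\geq0$ and $V_1(0)=\frac12\ln\Lambda$.
Its Fourier transform
\[
 \hat V_1(k)=\frac{2\pi}{k^2+\lambda^{-2}}-\frac{2\pi}{k^2+4\pi}
\]
lies between $0$ and $\hat V_1(0)=(\Lambda-1)/2$.
Using $\sum_iq_i^2=NK(1-K)$ and $q_iq_j\geq-K(1-K)$, we find
\begin{multline}
\label{bons}
 0\leq\sum_{i,j}q_iq_jV_1(r_{ij})\\
 \leq2H+K(1-K)\Big[\frac N2\ln\Lambda+\sum_{i\neq j}V_2(r_{ij})\Big]\,.
\end{multline}
Define the smoothed charge density $\varrho({\bf y})=\sum_jq_jV_1(|{\bf y}-{\bf R}_j|)/\hat V_1(0)$.
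Parseval's identity, the bound $\hat V_1^2\leq\hat V_1(0)\hat V_1$, and Eq.~(\ref{budget}) give
\begin{equation}
\label{var}
 \E\int\varrho^2\,d^2y\leq NK(1-K)\,\theta\,.
\end{equation}

We choose, in this order, a small $\delta$, the threshold $W=4\pi\lambda^2/\delta^2$, a small $r_0$, and a large $R$.
Tile the sample with squares of side $R$, ignoring the $o(N)$ sites in incomplete squares.
Assign each pair to the square that contains its first site.
There are three kinds of exceptional pairs.

The first kind lies in \emph{dilute} squares, which hold fewer than $2\delta R^2$ particles.
The integral of $\varrho$ over a square equals its particle number minus $KR^2$, up to an error of mean modulus $O(R)$.
This error comes from the smoothing at the boundary and from the fluctuating number of sites.
Apart from a fraction $O(1/\delta R)$ of all squares, each dilute square therefore contributes at least $(K-3\delta)^2R^2$ to $\int\varrho^2$.
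By Eq.~(\ref{var}), the expected fraction of dilute squares is at most $\theta(1-K)/K+O(\delta)$.

The second kind lies in squares where more than $\delta R^2$ sites $j$ have $\sum_{k\neq j}V(r_{jk})>W$.
This sum has mean at most $2\pi\lambda^2$.
By Markov's inequality, such squares form an expected fraction of at most $\delta$.
The number of pairs per square has mean close to $pR^2$ and variance $O(R^2)$.
For large $R$, both fractions of squares hence translate into the same fractions of pairs, up to $O(\delta)$.

The third kind consists of pairs for which the same sum at the first site, with the partner omitted, exceeds $W$.
Their fraction is $O(\delta^2)$.

Any other empty pair can be filled from at least $\delta R^2$ sites of its square with $\Delta E\leq-u$, where $u=KV(r_0)-2W$.
We apply Eq.~(\ref{steep}) to the hops from any site to the first site of any pair in the same square.
This list has expected size at most $2pNR^2$.
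The time-integrated expected number of these empty pairs is thus at most $2e^{1-u/T}pN/\delta+o(N)$.
For small $r_0$ this is below $\delta pN+o(N)$.
Altogether the fraction of empty pairs is at most $\theta(1-K)/K+O(\delta)$.
By Eq.~(\ref{cond}) it is less than $1-2K$ for small $\delta$, which proves Eq.~(\ref{goal}).

\emph{Half filling.}
At $K=1/2$ singly occupied pairs are neutral, and the preceding argument gives no plateau.
For the Coulomb glass, Eq.~(\ref{stab}) still yields a weaker bound.
Consider isolated triples with $\gamma>u$ whose total attempt rate $\sum_{i\in\text{triple}}\sum_{j\neq i}e^{-2r_{ij}/\xi}$ is below a large constant $W$.
Their expected number is at least $cNu^{-2d}$.
By Eq.~(\ref{levels}), each of the six states other than $\mathsf P_1$ and $\mathsf H_1$ contains an unstable site.
Once entered, such a state survives for unit time with probability at least $e^{-W}$.

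The expected number of triples that visit one of these states during $[s,s+\tau]$ is hence at most $cN\tau\exp(-u^{1/9})+o(N)$.
All other triples remain frozen, because $\mathsf P_1$ and $\mathsf H_1$ are not adjacent.
With $u=(2\ln\tau)^9$, Eq.~(\ref{pos}) gives, for large $\tau$,
\begin{equation}
\label{half}
 \liminf_{s\to\infty}\frac1{\tau^2}\iint_{[s,s+\tau]^2}\!C_\infty(t,t')\,dt\,dt'
 \geq\frac c{(\ln\tau)^{18d}}\,.
\end{equation}
This excludes any bound $C_\infty(t,s)\leq c\,(t-s)^{-b}$ on $s<t\leq2s$ with $b>0$.
Such a bound is the usual short-time continuation of Eq.~(\ref{gags}), but it is an additional assumption that Eq.~(\ref{zero}) did not need.

\subsection{Dynamical Aging Scaling in Finite Systems}

Simulations average over many samples of fixed size.
Each sample eventually equilibrates, so the plateau of $C$ is
\[
 q_{\rm EA}=\E\|\langle{\bf q}\rangle_{\rm eq}\|^2\,.
\]
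It vanishes at $K=1/2$ by symmetry.
Otherwise it is positive, since very close pairs are singly occupied.
Let $\Delta(\tau)$ be the supremum of $|C(t,s)-q_{\rm EA}|$ over $s\geq\tau$ and $t-s\geq\tau$.

Our second result holds at any fixed $N$ and $T>0$.
\emph{For the Coulomb glass with $1/3<K\leq1/2$,}
\begin{equation}
\label{law}
 C(t,s)=q_{\rm EA}+\frac A{(T\ln t)^{2d}}+\frac B{(T\ln s)^{2d}}
 +o\big((\ln s)^{-2d}\big)
\end{equation}
\emph{as $s\to\infty$, uniformly in $t\geq2s$.
The amplitudes satisfy}
\begin{equation}
\label{amp}
 A-B\geq3(K-1/N)\,|\mathcal D|>0\,.
\end{equation}
\emph{At half filling $B=0$, whereas for $K<1/2$ and low $T$ one has $B<0<A$.
For the Coulomb glass with $K\leq1/3$ and large $\tau$,}
\begin{equation}
\label{law3}
 c\,(\ln\tau)^{-3d}\leq\Delta(\tau)\leq c'(\ln\tau)^{-3d}\,.
\end{equation}
\emph{For the Bose glass at any filling,}
\begin{equation}
\label{lawb}
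 \Delta(\tau)\leq c'e^{-c\tau}\,.
\end{equation}
We derive these statements in reverse order.

\emph{Bose glass.}
By Sec.~\ref{clus}, $E_b$ is bounded.
Moreover $\ln(1/\pi_{\min})\leq c(1+|\ln r_{\min}|)$, where $r_{\min}$ is the smallest site separation.
For small $c'$, Eq.~(\ref{mix}) is therefore exponentially small in $\tau$ whenever $r_{\min}\geq e^{-c'\tau}$.
The remaining samples have probability $O(e^{-2c'\tau})$.
This proves Eq.~(\ref{lawb}).

\emph{Coulomb glass: reduction to triples.}
Put $u=T\ln\tau$, and form clusters by linking sites closer than $8N^2/u$.
The energy $H_0$ of the interactions within clusters obeys $|H-H_0|\leq u/16$.
Hence $E_b(H)\leq E_b(H_0)+u/4$.
Except with probability $O(u^{-3d})$, we have $r_{\min}\geq u^{-3}$, and the clusters with more than one site are either at most two pairs or a single triple.

Since $N-M\geq M\geq5$, the other sites always contain both a particle and a hole.
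Hops among them do not change $H_0$, so they form a reservoir as in Sec.~\ref{clus}.
Thus $E_b(H_0)=0$ unless there is a triple with $\gamma>0$.
If $E_b(H_0)=0$, Eq.~(\ref{mix}) is at most $\exp(c'u^3-c\tau^{3/4})$, which is negligible.
For $K\leq1/3$ no triple has $\gamma>0$.
This proves the upper bound in Eq.~(\ref{law3}).

For the lower bound, let $\bar{\bf q}$ be the time average over $[\tau,\tau^2]$.
Expanding the square and using $\E({\bf q}(s),\langle{\bf q}\rangle_{\rm eq})=C(\infty,s)$ gives
\begin{equation}
\label{low}
 \E\|\bar{\bf q}-\langle{\bf q}\rangle_{\rm eq}\|^2\leq3\Delta(\tau)+O(1/\tau)\,.
\end{equation}
With probability at least $cu^{-3d}$, four given sites form a nearly rectangular trap whose barriers exceed $3u$, while all other distances exceed a constant.
Each diagonal state has an initial probability bounded away from zero.
Its escape rate is $O(\tau^{-3})$, so it survives until $\tau^2$ with probability tending to one.
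The values of $\bar q_i$ at a corner differ by one between the two states.
The left-hand side of Eq.~(\ref{low}) is therefore at least $cu^{-3d}$, which completes Eq.~(\ref{law3}).

\emph{Coulomb glass: the scaling function.}
Let $K>1/3$ and $\tau=s$, so that $u=T\ln s$.
By compactness it suffices to treat sequences with $\ln t/\ln s\to\nu\in[1,\infty]$.
Up to $O(u^{-3d})$, only samples with a single triple contribute to $C-q_{\rm EA}$.

Write the relative coordinates of the triple as ${\bf x}/u$ and ${\bf x}'/u$.
There are $N(N-1)(N-2)$ choices of its labeled sites, so the weight of these samples is
\[
 u^{-2d}\,\frac{(N-1)(N-2)}N\,d^dx\,d^dx'\,.
\]
The scaled coordinates range over a bounded set, and the integrand is bounded.
By dominated convergence we may take $u\to\infty$ at fixed generic ${\bf x},{\bf x}'$, with site $1$ of the triple and all other sites held fixed.

In this limit $H=uH_3+H_\infty+o(1)$.
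Here $H_3$ has the levels (\ref{levels}) for the scaled shape, and $H_\infty$ treats the triple as a point charge.
Hops that raise $H_3$ acquire rate zero, and all other rates have positive limits.
With $\gamma=\gamma({\bf x},{\bf x}')$ we also have $E_b\leq u\max(\gamma,0)+O(1)$ and $\ln(1/\pi_{\min})=O(u)$.
For $\gamma<1$, Eq.~(\ref{mix}) shows that the sample equilibrates within a time $s$, so it does not contribute.

For $\gamma>1$ the limiting chain has exactly two recurrent classes, with the triple in $\mathsf P_1$ or in $\mathsf H_1$.
Let $\alpha$ be the probability that the quench ends in the second class.
Let ${\bf a}$ and ${\bf a}'$ be the mean charge vectors of the two classes under the Gibbs weights of $H_\infty$.
These quantities depend on ${\bf x},{\bf x}'$ only through the ordering of the levels, so they are invariant under dilation of the triple.

At finite $u$, both the entry into a class and the mixing within it take a time of order one, because the rates converge to those of a fixed finite chain.
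The escape rate from either class is $O(s^{-\gamma})$.
By Eq.~(\ref{mix}), full equilibration occurs within a time $s^{\gamma+\varepsilon}$ for any $\varepsilon>0$.

For $K<1/2$ the equilibrium weight concentrates on the first class, so $\langle{\bf q}\rangle_{\rm eq}\to{\bf a}$.
If $1<\gamma<\nu$, the system is still in its original class at time $s$, but it equilibrates between $s$ and $t$.
The sample then contributes
\[
 \big((1-\alpha){\bf a}+\alpha{\bf a}',{\bf a}\big)-\|{\bf a}\|^2
 =\alpha\,({\bf a},{\bf a}'-{\bf a})
\]
to $C-q_{\rm EA}$.
If $\gamma>\nu$, it stays in the same class until $t$, and contributes $\alpha(\|{\bf a}'\|^2-\|{\bf a}\|^2)$.

Since $\gamma$ is homogeneous of degree $-1$, the region $\gamma>\nu$ is $\mathcal D/\nu$.
The two regions thus have the weights $1-\nu^{-2d}$ and $\nu^{-2d}$ relative to $\mathcal D$.
Adding their contributions yields Eq.~(\ref{law}) with
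\begin{equation}
\label{AB}
 A=\big[\alpha\,({\bf a}',{\bf a}'-{\bf a})\big]\,,\quad
 B=\big[\alpha\,({\bf a},{\bf a}'-{\bf a})\big]\,,
\end{equation}
where
\[
 [X]=\frac{(N-1)(N-2)}N\int_{\mathcal D}d^dx\,d^dx'\,\E X
\]
and $\E$ averages over the remaining $N-2$ positions.

The vectors ${\bf a}$ and ${\bf a}'$ differ by one on each site of the triple, so $\|{\bf a}'-{\bf a}\|^2\geq3/[NK(1-K)]$.
Furthermore, $\alpha$ is at least the initial probability of $\mathsf H_1$, which is $M(M-1)(N-M)/[N(N-1)(N-2)]$.
Inserting both bounds into $A-B=[\alpha\|{\bf a}'-{\bf a}\|^2]$ gives Eq.~(\ref{amp}).

The net charge of the triple is non-zero in both classes.
Its interaction with the other sites therefore makes the minimum of $H_\infty$ in each class almost surely unique.
As $T\to0$, both $\|{\bf a}\|$ and $\|{\bf a}'\|$ thus tend to one, and $A+B\to0$.
With Eq.~(\ref{amp}) this implies $B<0<A$ at low temperature.

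At $K=1/2$, symmetry gives $\alpha=1/2$, ${\bf a}'=-{\bf a}$, and $\langle{\bf q}\rangle_{\rm eq}=0$.
The region $1<\gamma<\nu$ contributes nothing, and the region $\gamma>\nu$ contributes $\|{\bf a}\|^2\geq3/N$.
Hence $B=0$ and $A=[\|{\bf a}\|^2]$, and Eq.~(\ref{amp}) holds again.
This completes the derivation.

\section{Summary and Conclusions}
\label{concl}

We have determined the asymptotic filling dependence of aging in the random-site Coulomb and Bose glass.
Away from half filling, and subject to Eq.~(\ref{cond}) for the Bose glass, the autocorrelation function of the infinite system does not decay to zero at any temperature.
The positive exponents $b$ and $\lambda_C/z$ measured at these fillings in Ref.~\cite{Shimer14} must therefore be effective values for the simulated time window.

For the finite Coulomb glass, Eq.~(\ref{law}) shows that the cross-over to logarithmic behavior suggested in that work does occur in the autocorrelation function.
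In terms of $\mathcal L(t)=T\ln t$ it has the full-aging form
\[
 C-q_{\rm EA}\simeq\mathcal L(s)^{-2d}F\big(\mathcal L(t)/\mathcal L(s)\big)\,,
\]
with $F(x)=B+Ax^{-2d}$.
The exponent is fixed by the geometry of the smallest trap.
This is a triple for $1/3<K<2/3$ and a quadruple otherwise, where the exponent becomes $3d$.
Logarithmic interactions do not admit arbitrarily deep traps on a fixed number of sites, so the two glasses differ qualitatively at long times.

Several questions remain open.
The laws (\ref{law})--(\ref{lawb}) are proved at fixed $N$, and for the infinite system we have only the lower bounds (\ref{plateau}) and (\ref{half}).
Neither bound covers the infinite Bose glass at or very near half filling.
The scale $\mathcal L(t)$ is a barrier height, and we have not shown that a correlation length follows it.
Finally, we have not estimated the cross-over times, and our arguments use arbitrarily small site separations, as present in the simulated model.
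The size of the plateau in the numerically accessible regime could be measured through the overlap of two independent runs on the same sample.

\end{document}
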